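\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp large-time asymptotics for Stefan-type problems]{Sharp large-time asymptotics for one-phase Stefan-type problems with anisotropic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-phase Stefan problem on an exterior domain with measurable anisotropic conductivity and latent heat. In every dimension $n\ge2$ and in every medium that homogenizes, including stationary ergodic media, the rescaled solution and its free boundary converge to those of the Hele-Shaw problem with a point source. This answers two questions of Po\v z\'ar and Vu. In periodic media we obtain a two-term expansion which locates the unrescaled free boundary at a point $x$ with an error $O(|x|^{-1/2})$. The exponent $1/2$ is optimal in every dimension.
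\end{abstract}

\maketitle

\section{Introduction}

This paper is about the liquid region that forms, over a long time, around a fixed heat source in an inhomogeneous and anisotropic solid. We extend the convergence theorem of Po\v z\'ar and Vu \cite{PV2} to the two cases left open there, random media and the plane. In periodic media we replace convergence by an asymptotic expansion with an optimal remainder.

Let $n\geq2$, and let the source $K\subset\Rn$ be the closure of a nonempty bounded open set with Lipschitz boundary. The temperature $v\ge0$ solves
\begin{equation}\label{Stefan}
\left\{\begin{aligned}
v_t-\dv(ADv)&=0&&\text{in }\{v>0\}\setminus K,\\
v&=1&&\text{on }K,\\
L\,v_t&=ADv\cdot Dv&&\text{on }\partial\{v>0\},\\
v(\cdot,0)&=v_0.
\end{aligned}\right.
\end{equation}
The initial temperature $v_0\ge0$ is bounded and has compact support. The conductivity $A(x)$ is a symmetric matrix, and $L(x)$ is the latent heat, written $1/g$ in \cite{PV2}. Both are measurable, and for some $\alpha>0$
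\begin{equation}\label{ell}
\alpha I\le A\le\alpha^{-1}I,\qquad \alpha\le L\le\alpha^{-1}.
\end{equation}
We say that the medium \emph{homogenizes} if there are a constant matrix $Q$ and a number $\ell$ such that, as $r\to\infty$,
\begin{equation}\label{hom}
A(r\,\cdot)\ \text{$G$-converges to }Q,\qquad L(r\,\cdot)\rightharpoonup\ell\ \text{ weakly-$*$ in }L^\infty .
\end{equation}
This holds in periodic and almost periodic media, and almost surely, with deterministic $Q$ and $\ell$, in stationary ergodic media \cite{JKO}. After the substitution $x\mapsto Q^{1/2}x$ we may and do assume that $Q=I$. The balls below are thus ellipsoids in the original variables, and ``periodic'' refers to an arbitrary lattice.

We work with the weak solutions of \cite{FK,Ro}, recalled in Section~\ref{sec:weak}. For the regular data of \cite{PV2} they coincide with viscosity solutions \cite{KM}.

In a homogeneous medium, Matano \cite{Ma} proved for $n\geq3$ that the free boundary becomes asymptotically spherical. Quir\'os and V\'azquez \cite{QV} proved convergence to the Hele-Shaw flow with a point source for $n\ge2$. Oscillating latent heat with $A=I$ was treated in \cite{Po} for the Hele-Shaw problem and in \cite{PV1} for \eqref{Stefan}. Homogenization of \eqref{Stefan} on fixed time intervals is studied in \cite{Ro,KM}. The closest result to ours is \cite[Theorem~1.1]{PV2}, which gives convergence of the rescaled solution and free boundary, without a rate, for $n\ge3$ and periodic Lipschitz coefficients. Quantitative results for related problems include the error estimates of Kim \cite{Ki} for Hele-Shaw flow, the large-scale regularity theory of Aleksanyan and Kuusi \cite{AK} for the obstacle problem, and the rates of Abedin and Feldman \cite{AF} for oscillating obstacles. These do not determine the free boundary within a period cell.

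We use the rescaling of \cite{QV}. Let $\rho=\rho(\lambda)$ equal $\lambda^{1/n}$ if $n\ge3$ and solve $\rho^2\log\rho=\lambda$ if $n=2$, and set
\[
v^\lambda(x,t)=\lambda\rho^{-2}\,v(\rho x,\lambda t).
\]
Let $\Phi$ be the fundamental solution of $-\Delta$, regarded also as a function of $|x|$. Put $\kappa=2\pi$ if $n=2$, and
\[
\kappa=\inf\Big\{\int AD\phi\cdot D\phi:\ \phi\in C_c^\infty(\Rn),\ \phi\ge1\text{ on }K\Big\}\quad\text{if }n\ge3 .
\]
The self-similar Hele-Shaw solution with a point source of strength $\kappa$ is
\[
V(x,t)=\kappa\big(\Phi(x)-\Phi(R_0(t))\big)_+,\qquad\text{where }\ \ell\,|B_{R_0(t)}|=\kappa t .
\]

\begin{theorem}\label{thm1}
Let $n\ge2$, and assume \eqref{ell} and \eqref{hom}. Then $v^\lambda\to V$ locally uniformly in $(\Rn\setminus\{0\})\times[0,\infty)$ as $\lambda\to\infty$. For every $\eps>0$ and all large $\lambda$,
\[
B_{R_0(t)-\eps}\subset\{v^\lambda(\cdot,t)>0\}\subset B_{R_0(t)+\eps},\qquad 0\le t\le1/\eps .
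\]
In particular, $\partial\{v^\lambda>0\}\to\partial\{V>0\}$ locally uniformly in the Hausdorff distance.
\end{theorem}

Our second theorem describes the \emph{melting time}
\[
T(x)=\inf\{t>0:v(x,t)>0\},
\]
whose sublevel sets are the liquid regions. Given $a>0$, let $\bar v$ be the radial solution of \eqref{Stefan} with $A=I$, $L=\ell$, $K=\overline B_a$ and $v_0=0$, and let $R(t)$ be the radius of its free boundary.

\begin{theorem}\label{thm2}
Let $n\ge2$, and let $A$ and $L$ be periodic and satisfy \eqref{ell}. There are $a>0$ and $b\in\Rn$, depending only on $A$ and $K$, and a continuous function $\psi$ on $\Rn\times S^{n-1}$, periodic in its first variable and depending only on $A$ and $L$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $|x|\to\infty$,
\begin{equation}\label{main}
R(T(x))=|x-b|+\psi\Big(x,\frac{x-b}{|x-b|}\Big)+O(|x|^{-1/2}).
\end{equation}
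\item For all $t>0$ and $x\neq0$,
\begin{gather*}
B_{R(t)-C}(b)\subset\{v(\cdot,t)>0\}\subset B_{R(t)+C}(b),\\
|v(x,t)-\bar v(x-b,t)|\le C|x|^{1-n}.
\end{gather*}
\item If $n\ge3$, then $\Phi(a)=1/\kappa$, $\ |v^\lambda-V|\le C\lambda^{-1/n}|x|^{1-n}$, and
\begin{equation}\label{radius}
R(t)=R_0(t)+\gamma+O(t^{-1/n}),\qquad
\gamma=\begin{cases}\frac a2-\frac a{6\ell},&n=3,\\ 0,&n\ge4.\end{cases}
\end{equation}
\item If $A=I$ and $L$ is a nonconstant function of $x_1$ alone, then for every $n$, $K$ and $v_0$ the remainder in \eqref{main} is at least $c|x|^{-1/2}$, with $c>0$, along a sequence of points tending to infinity.
\end{enumerate}
\end{theorem}

The point $b$ is the barycenter, in harmonic coordinates, of the equilibrium measure of $K$; see \eqref{defb}. The corrector $\psi$ is defined in \eqref{defpsi} through plane-like solutions of an elliptic obstacle problem. It is the only continuous periodic function for which \eqref{main} holds with remainder $o(1)$, as one sees by translating a fixed point by lattice vectors. In the rescaled variables the period is $\eps=1/\rho$, and \eqref{main} locates the free boundary up to $O(\eps^{3/2})$. The exponent reflects the fact that a sphere of radius $R$ leaves its tangent plane by one period at a distance of order $\sqrt R$. We claim no rate under \eqref{hom} alone, and for $n=2$ we have no closed formula for $R(t)$ to this precision.

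The proof of Theorem~\ref{thm1} uses capacitary potentials, and so avoids the pointwise gradient bound on the fundamental solution that is needed in \cite{PV2}. For Theorem~\ref{thm2} we transplant the radial solution to the periodic medium by the Bloch approximation of Conca, Orive and Vanninathan \cite{COV}. The global comparison follows an idea used by Levine and Peres \cite{LP} for the divisible sandpile. A second comparison, at the scale $\sqrt R$, then identifies the local profile. Plane-like solutions are a familiar tool for other periodic free boundary problems; see for instance \cite{Fe}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts valid without periodicity, and Section~\ref{sec:conv} proves Theorem~\ref{thm1}. In Section~\ref{sec:barriers} we construct barriers and prove parts (ii) and (iii) of Theorem~\ref{thm2}. Parts (i) and (iv) are proved in Section~\ref{sec:exp}.

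\subsection*{Notation}
We write $\cL=\dv(AD\,\cdot)$, $\cL^r=\dv(A(r\,\cdot)D\,\cdot)$, $\ang x=1+|x|$ and $\Omega_t=\{v(\cdot,t)>0\}$. Differential inequalities are meant weakly. Positive constants $c$ and $C$ may depend on $n$, the medium, $K$, $v_0$ and the number of derivatives taken. A bound $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

\section{Preliminaries}\label{sec:prelim}

We use freely the De Giorgi--Nash--Moser theory \cite{GT}, the comparability of Green's functions with those of the Laplacian \cite{LSW}, and the Gaussian bound for the heat kernel of $\cL$ \cite{Ar}. In particular, the solution of $-\cL w=1$ in $B_d$ with zero boundary values is at most $Cd^2$, and is at least $cd^2$ at the center.

\subsection{Notion of solutions}\label{sec:weak}
Fix $r_0$ with $K\cup\supp v_0\subset B_{r_0}$. Let $f=v_0$ where $v_0>0$ and $f=-L$ elsewhere. Let $u$ solve the obstacle problem
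\[
u\ge0,\qquad u_t-\cL u\ge f,\qquad u\,(u_t-\cL u-f)=0\qquad\text{outside }K,
\]
with $u=t$ on $K$ and $u(\cdot,0)=0$. The weak solution of \eqref{Stefan} is $v=u_t$. We need the following standard properties; see \cite{FK,Ro,KM}.
\begin{enumerate}[label=(W\arabic*)]
\item The function $u$ is continuous, $u(\cdot,t)\in H^1(\Rn)$ has compact support, and $0\le v\le\max(1,\sup v_0)$.
\item The function $v\in L^2_{\rm loc}([0,\infty);H^1)$ is a subsolution of $v_t=\cL v$ outside $K$, with boundary value $1$ and initial value $v_0$, and a solution where $u>0$. We take the representative that is continuous in $\{u>0\}$ and zero elsewhere. By Harnack's inequality, $\Omega_t=\{u(\cdot,t)>0\}$ for $t>0$.
\item For every $t>0$ we have $-v_0\le\cL u\le v-f$ outside $K$, with equality on the right in $\Omega_t\setminus K$.
\end{enumerate}
No regularity of the coefficients is involved. One solves the penalized equation $u_t-\cL u=v_0-f_-\min(u_+/\eps,1)$ in a large ball, notes that $u_t$ satisfies a linear equation with nonnegative absorption, and lets $\eps\to0$. This gives (W3) for almost every $t$, and for all $t$ by taking limits from the left. Since $u\le Ct$, Lemma~\ref{nondeg} below shows that the size of the ball is irrelevant.

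\subsection{Nondegeneracy and comparison}
Let $w\ge0$ be a continuous $H^1_{\rm loc}$ function with $\cL w\ge\sigma\geq0$ in $\{w>0\}$. Multiplying test functions by $\min(1,(w-\eps)_+/\eps)$ shows that $\cL w\ge\sigma1_{\{w>0\}}$ everywhere. The weak Harnack inequality, applied to $\sup w-w$ in large balls, gives a Liouville property:
\begin{equation}\label{PL}
\text{a bounded subsolution $w\ge0$ in $\Rn$ that vanishes in a half-space is zero.}
\end{equation}
The next lemma is the nondegeneracy property of Blank and Hao \cite{BH}.

\begin{lemma}\label{nondeg}
There is $c_0>0$ such that if $w$ is as above in $B_d(x_0)$, $\sigma>0$, and $w\le c_0\sigma d^2$, then $w=0$ in $B_{d/2}(x_0)$.
\end{lemma}
\begin{proof}
Take $\sigma=1$, and suppose that $w\le\eps s^2$ in a ball $B_s(x)$. Testing $\cL w\ge1_{\{w>0\}}$ with a cut-off function and using Caccioppoli's inequality, we get $|\{w>0\}\cap B_{3s/4}(x)|\le C\eps s^n$. The local maximum estimate then gives $w\le C\eps^2s^2\le\eps(s/2)^2$ in $B_{s/2}(x)$, if $\eps$ is small. By iteration, $w(x)=0$. Apply this with $s=d/2$.
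\end{proof}

The following consequence is modeled on Caffarelli's proof of directional monotonicity \cite{Ca}.

\begin{lemma}\label{comp}
For every $M\ge1$ and all sufficiently large $d$, depending only on $M$, $n$ and $\alpha$, the following holds. Let $\eps>0$ and $\sigma=\eps/(M(1+2d))$. Let $u_1,u_2\ge0$ be continuous $H^1$ functions in $B_d(x_0)$, with $\cL u_1\ge L$ in $\{u_1>0\}$ and $\cL u_2\le L+\alpha\sigma/2$. Suppose that, for some function $z\le2d$,
\[
u_1\le M(1+z_+)^2,\qquad u_1-u_2\le\eps(M-z_+).
\]
Then $(1+\sigma)u_1\le u_2$ in $B_{d/2}(x_0)$.
\end{lemma}
\begin{proof}
Since $\sigma u_1\le\eps(1+z_+)$, the function $w=((1+\sigma)u_1-u_2)_+$ is at most $\eps(M+1)=\sigma M(M+1)(1+2d)$. Moreover $\cL w\ge\alpha\sigma/2$ in $\{w>0\}$. Lemma~\ref{nondeg} applies when $d$ is large.
\end{proof}

\subsection{Rescaling of capacitary potentials}
For $r\ge2r_0$ let $P_r$ solve $\cL P_r=0$ in $B_r\setminus K$, with $P_r=1$ on $K$ and $P_r=0$ outside $B_r$. Put $c_r=\int ADP_r\cdot DP_r$. Then $c_r$ is nonincreasing, and
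\[
-\cL P_r=c_r(\mu_r-\pi_r)\quad\text{in }\Rn,
\]
where $\mu_r$ and $\pi_r$ are probability measures on $K$ and $\partial B_r$. For $s>r$, computing $\int ADP_r\cdot DP_s$ from each of the two equations gives
\begin{equation}\label{recip}
\frac1{c_r}=\int\frac{1-P_s}{c_s}\,d\pi_r .
\end{equation}

\begin{lemma}\label{cap}
Assume \eqref{hom}. As $r\to\infty$,
\[
G_r(x):=r^{n-2}c_r^{-1}P_r(rx)\to(\Phi(x)-\Phi(1))_+
\]
in $L^1$ and uniformly away from the origin. Moreover $c_r\to\kappa$ if $n\ge3$, and $c_r\log r\to2\pi$ if $n=2$. Hence, for each $\Lambda>0$,
\begin{equation}\label{caplim}
\lambda\rho^{-2}P_{\Lambda\rho}(\rho x)\to\kappa(\Phi(x)-\Phi(\Lambda))_+
\end{equation}
uniformly away from the origin as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
The function $G_r$ is the Green potential in $B_1$, for $-\cL^r$, of a probability measure supported in $B_{r_0/r}$. By \cite{LSW} it is bounded in $W_0^{1,p}(B_1)$ for $1<p<n/(n-1)$. Away from the origin it is bounded in $H^1$ and in a H\"older space, up to $\partial B_1$. Along a subsequence, $G_r\to G$ and the fluxes $A(r\,\cdot)DG_r$ converge weakly in $L^p(B_1)$. By $G$-convergence their limit is $DG$ away from the origin, and hence almost everywhere. Thus $-\Delta G=\delta_0$ and $G=0$ on $\partial B_1$, which identifies $G$.

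For $n\ge3$, the limit $c_r\to\kappa$ is the definition of $\kappa$. For $n=2$, \eqref{recip} gives
\[
\frac1{c_{2r}}-\frac1{c_r}=\int\frac{P_{2r}}{c_{2r}}\,d\pi_r\to\Phi(1/2)-\Phi(1)=\frac{\log2}{2\pi}.
\]
Summing over dyadic radii and using monotonicity, we get $c_r\log r\to2\pi$. In both cases $\lambda\rho^{-n}c_{\Lambda\rho}\to\kappa$, and \eqref{caplim} follows.
\end{proof}

\section{Uniform convergence of the rescaled solutions and free boundaries}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\textbf{Step 1.} We bound the support. Let $r\geq2r_0$ and $\Omega_t\subset B_r$. Since $P_r\ge P_{2r_0}\ge c$ in $B_{r_0}$, property (W2) and the comparison principle give
\begin{equation}\label{vupper}
v(\cdot,s)\le CP_r,\qquad v(\cdot,s)\le P_r+e^{s\cL}v_0\le P_r+Cs^{-n/2}\qquad(0<s\le t).
\end{equation}
Take the smallest such $r$. If it is large, apply Lemma~\ref{nondeg} in a ball of radius $r/2$ centered at a point of $\overline{\Omega_t}\cap\partial B_r$. With Lemma~\ref{cap}, this gives
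\[
cr^2\le\sup_{|x|\ge r/2}u(x,t)\le Ct\,c_r\,r^{2-n}.
\]
Thus there is $\Lambda_0$ such that $\Omega_\lambda\subset B_{\Lambda_0\rho(\lambda)}$ for all large $\lambda$.

\textbf{Step 2.} We identify the limit of $u^\lambda(x)=\rho^{-2}u(\rho x,\lambda)$. Put $r=\Lambda_0\rho$. The function $u(\cdot,\lambda)-\lambda P_r$ vanishes on the boundary of $B_r\setminus K$, and $\cL$ of it is bounded by (W3). Therefore
\begin{equation}\label{sing}
|u^\lambda(x)-\lambda\rho^{-2}P_{r}(\rho x)|\le C .
\end{equation}
Away from the origin, $v(\rho x,\lambda)\to0$ uniformly, by \eqref{vupper} and \eqref{caplim}. So $0\le\cL^\rho u^\lambda\le L(\rho x)+o(1)$ there, with equality on the right where $u^\lambda>0$.

Along a subsequence, $u^\lambda\to U'$ locally uniformly and weakly in $H^1_{\rm loc}$ in $\Rn\setminus\{0\}$. By \eqref{hom} and \eqref{sing}, the function $U'\ge0$ has bounded support, satisfies $\Delta U'\le\ell$ away from the origin with equality where $U'>0$, and equals $\kappa\Phi+O(1)$ near the origin. The function $U=\int_0^1V(\cdot,s)\,ds$ has the same properties, because $\Delta U=\ell1_{B_{R_0(1)}}-\kappa\delta_0$. Hence $(U-U')_+$ and $(U'-U)_+$ are bounded, have bounded support, and are subharmonic away from the origin. The singularity is removable, so both vanish. Thus $u^\lambda\to U$.

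\textbf{Step 3.} We prove the inclusions. Lemma~\ref{nondeg} shows that $u^\lambda=0$ outside $B_{R_0(1)+\eps}$ for large $\lambda$. By uniform convergence, $u^\lambda>0$ in $B_{R_0(1)-\eps}\setminus B_\delta$. If $\delta$ is small, then $u^\lambda>0$ also in $B_\delta$, by \eqref{sing}, \eqref{caplim} and the minimum principle for $P_r$. This proves the inclusions at $t=1$. They follow at each $t>0$ because $\rho(\lambda t)/\rho(\lambda)\to t^{1/n}$. They hold uniformly on bounded time intervals because $\Omega_t$ increases and $R_0$ is continuous with $R_0(0)=0$.

\textbf{Step 4.} We turn to the temperature. For $\Lambda>R_0(1)$, the second bound in \eqref{vupper} and \eqref{caplim} give
\[
v^\lambda(x,1)\le\kappa(\Phi(x)-\Phi(\Lambda))_++o(1),
\]
uniformly away from the origin. Now let $\Lambda<R_0(1)$, choose $\tau<1$ with $\Lambda<R_0(\tau)$, and put $r=\Lambda\rho$. By Step~3, $v_t=\cL v$ in $B_r\setminus K$ for $t\ge\tau\lambda$. Hence
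\[
P_r-v(\cdot,\lambda)\le e^{(1-\tau)\lambda\cL}P_r\le C_\tau\lambda^{-n/2}\int P_r\le C_\tau\lambda^{-n/2}c_rr^2 .
\]
After multiplication by $\lambda\rho^{-2}$, the right side is $O(\rho^n\lambda^{-n/2})=o(1)$. Letting $\Lambda\to R_0(1)$ from both sides, we obtain $v^\lambda(\cdot,1)\to V(\cdot,1)$ uniformly away from the origin.

Finally, $v^\lambda(x,t)=t^{-1}\sigma^2v^{\lambda t}(x/\sigma,1)$ with $\sigma=\rho(\lambda t)/\rho(\lambda)$. The convergence is therefore uniform for $t$ in compact subsets of $(0,\infty)$. For small $t$, both $v^\lambda$ and $V$ vanish outside a small ball.
\end{proof}

\section{Construction of barriers in periodic media}\label{sec:barriers}

From now on $A$ and $L$ are periodic. Let $X(x)=x+\chi(x)$ be the harmonic coordinates: $\cL X_j=0$, and $\chi$ is periodic with mean zero. Let $\zeta$ be a periodic solution of $\cL\zeta=L-\ell$. Both $\chi$ and $\zeta$ are continuous.

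\subsection{The Bloch approximation}
We recall the following from \cite{CV,COV}. For small $\xi$, the lowest eigenvalue $E(\xi)$ of the problem
\[
-\cL\big(e^{i\xi\cdot x}\varphi(x,\xi)\big)=E(\xi)\,e^{i\xi\cdot x}\varphi(x,\xi),\qquad\varphi(\cdot,\xi)\text{ periodic with mean }1,
\]
is simple, and $E$ and $\varphi$ are analytic in $\xi$, the latter with values in $H^1$. They satisfy $\varphi(x,-\xi)=\overline{\varphi(x,\xi)}$ and
\[
E(\xi)=|\xi|^2+O(|\xi|^4),\qquad\varphi(x,\xi)=1+i\xi\cdot\chi(x)+O(|\xi|^2).
\]
By the De Giorgi--Moser estimates for complex $\xi$ and Cauchy's formula, $\varphi$ is also analytic with values in the continuous periodic functions.

Fix a radial cut-off function $\eta$, equal to $1$ near $0$ and with sufficiently small support. For smooth $\phi$ whose derivatives grow at most polynomially, define
\[
\cB\phi(x)=\int k(x,y)\phi(x-y)\,dy,\qquad k(x,y)=\frac1{(2\pi)^n}\int e^{i\xi\cdot y}\varphi(x,\xi)\eta(\xi)\,d\xi .
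\]
The kernel is real and decays faster than any power of $y$, uniformly in $x$. It satisfies $\int k\,dy=1$ and $\int yk\,dy=-\chi(x)$. Put $[\phi](x)=\sup_y\ang y^{-N}|\phi(x+y)|$, where $N$ is large and fixed. Then
\begin{equation}\label{B}
|\cB\phi|\le C[\phi],\qquad|\cB\phi-\phi|\le C[D\phi],\qquad|\cL\cB\phi-\cB\Delta\phi|\le C[D^4\phi].
\end{equation}
The first two bounds are immediate. The kernel of $\cL\cB-\cB\Delta$ is obtained by inserting the factor $|\xi|^2-E(\xi)$ in the definition of $k$. This factor is a sum of monomials of degree four times smooth functions, so integration by parts gives the third bound.

Let $\omega=\cB\big((M_0^2+|x|^2)^{1/8}\big)$. The Laplacian of $(M_0^2+|x|^2)^{1/8}$ is at least $\frac1{16}(M_0^2+|x|^2)^{-7/8}$, and its derivatives of orders three and four are smaller by a factor $C/M_0$. If we fix $M_0$ large, \eqref{B} gives
\begin{equation}\label{omega}
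\cL\omega\ge c\ang x^{-7/4},\qquad\omega=|x|^{1/4}+O(\ang x^{-3/4}).
\end{equation}

\subsection{The far field of the source}
By \eqref{recip}, Harnack's inequality and the maximum principle, the functions $(1-P_s)/c_s$ are locally bounded as $s\to\infty$. A subsequence converges to a continuous $H\in H^1_{\rm loc}$ with $H\geq0$, $H=0$ on $K$ and $\cL H=\mu$, where $\mu$ is a probability measure on $K$. We define
\begin{equation}\label{defb}
b=\int X\,d\mu ,
\end{equation}
and \emph{translate the coordinates so that $b=0$} for the rest of the paper.

Given $a>0$, put $\bar H=\Phi(a)-\Phi$. Let $\vartheta$ be a smooth radial function equal to $0$ in $B_{2a}$ and to $1$ outside $B_{3a}$. The next lemma is a variant of the expansion of Green's function by Avellaneda and Lin \cite{AL2}.

\begin{lemma}\label{far}
There is $a>0$ such that $Y:=H-\cB(\vartheta\bar H)=O(\ang x^{-n})$. If $n\ge3$, then $\Phi(a)=1/\kappa$.
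\end{lemma}
\begin{proof}
Let $\eta_1$ be a radial cut-off function with small support, equal to $1$ on $\supp\eta$. Define $\Phi^\sharp$ by
\[
\widehat{\Phi^\sharp}=\eta_1\widehat\Phi+\eta_1\big(E^{-1}-|\xi|^{-2}\big).
\]
The derivatives of order $j$ of the last term are $O(|\xi|^{-j})$. Hence $\Phi^\sharp$ is smooth and $\Phi^\sharp=\Phi+O(|x|^{-n})$ at infinity. By construction, $F=\cB\Phi^\sharp$ satisfies $-\cL F(x)=k(x,x)$.

For small $\xi$, the Poisson summation formula shows that
\[
\int k(x,x)\,e^{-i\xi\cdot x}\,\overline{\varphi(x,\xi)}\,dx
\]
is the mean of $|\varphi(\cdot,\xi)|^2$, which is $1+O(|\xi|^2)$. Expanding at $\xi=0$, we get $\int k(x,x)\,dx=1$ and $\int X(x)k(x,x)\,dx=0$. Since $b=0$, the rapidly decaying measure $\sigma=\cL(H+F)=\mu-k(x,x)\,dx$ annihilates $1$ and $X$.

Let $\Gamma_t$ be the heat kernel of $\cL$. A symmetric fundamental solution of $-\cL$ is
\[
G(x,y)=\int_0^\infty\big(\Gamma_t(x,y)-1_{\{t>1\}}\Gamma_t(0,0)\big)\,dt .
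\]
The Gaussian and H\"older bounds for $\Gamma_t$ give $|G(x,y)|\le C|\Phi(x-y)|+C\log(2+|x|+|y|)$. They also give $|G(x,y)-G(x,0)|\le C|x|^{2-n}$ for $|y|\le|x|/2$.

We use the large-scale $C^{1,1}$ estimate for measurable periodic coefficients (\cite{AL1}; see \cite[Theorem~1.1]{AKS} with $m=1$). If $\cL h=0$ in $B_{2s}$ and $s$ is large, there are $h_0\in\mathbb R$ and $h_1\in\Rn$, bounded by $C\sup|h|$, such that
\[
|h(y)-h_0-h_1\cdot X(y)|\le C\ang y^2s^{-2}\sup_{B_{2s}}|h|\qquad(y\in B_s).
\]
Apply this to $h=G(x,\cdot)-G(x,0)$ with $s=|x|/4$, and integrate against $\sigma$. The region $|y|\geq s$ is negligible, and we find that $Z(x)=\int G(x,y)\,d\sigma(y)=O(|x|^{-n})$ at infinity.

Now $H+F+Z$ is an entire solution bounded below by $-C\log(2+|x|)$. By the Harnack and H\"older estimates it is constant. For $n\ge3$ the constant is $1/\kappa$, because $P_s\le C|x|^{2-n}$ uniformly in $s$. In every dimension it can therefore be written as $\Phi(a)$. Since $\vartheta\bar H=\Phi(a)-\Phi^\sharp+O(\ang x^{-n})$, the lemma follows from \eqref{B}.
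\end{proof}

\subsection{The radial problem}
Let $\bar v$ and $R=R(t)$ correspond to this $a$, and put $\bar u=\int_0^t\bar v\,ds$. This is a Stefan problem in one space variable. It is classical that, for $t>0$, $R$ is smooth and $\bar v$ is smooth up to the free boundary \cite{Me,KN}. From now on $r=|x|$, $t$ is large, and
\[
\theta=1\quad\text{if }n\ge3,\qquad\theta=1/\log R\quad\text{if }n=2 .
\]
Note that $\theta R^{1-n}=o(R^{-1})$ in all dimensions. In $\{a<r<R\}$ we have $\Delta\bar u=\ell+\bar v$, and $\bar u=\bar u_r=0$ at $r=R$. Integration and Green's identity give
\begin{equation}\label{ode}
-\bar u_r=r^{1-n}\int_r^R(\ell+\bar v)s^{n-1}\,ds,\qquad t=\int_{\{a<r<R\}}(\ell+\bar v)\bar H\,dx .
\end{equation}
In particular, $t$ is comparable to $R^n/\theta$.

\begin{lemma}\label{radial}
We have $0<R'\le C\theta R^{1-n}$ and $|R^{(k)}|\le CR^{1-2k}$. For $a\le r\le R$ and all $j,k\geq0$,
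\begin{equation}\label{vbounds}
|D^j\partial_t^k\bar v|\le Cr^{2-n-j-2k},\qquad|D^j\bar v_t|\le CR^{2-2n}r^{-j},
\end{equation}
and the first bound gains a factor $\theta$ when $r\ge R/4$. If $n\ge3$, then \eqref{radius} holds and
\begin{equation}\label{vbar}
\bar v=\kappa(\Phi(r)-\Phi(R))_++O(r^{1-n}).
\end{equation}
\end{lemma}
\begin{proof}
Up to time $t$, $\bar v$ lies below the harmonic function $\bar P=(\Phi-\Phi(R))/(\Phi(a)-\Phi(R))$. Thus $\bar v\le Cr^{2-n}$, and $\bar v\le C\theta R^{2-n}$ for $r\ge R/8$. With Hopf's lemma we also get $0<\ell R'=-\bar v_r(R,t)\le C\theta R^{1-n}$. In particular $RR'\to0$.

The function $\hat v(y,s)=\bar v(Ry,t+R^2s)$, $-1\le s\le0$, solves the same Stefan problem, with a free boundary $y=\sigma(s)$ such that $\sigma(0)=1$ and $\sigma'=o(1)$. In the variable $y-\sigma(s)$ it solves a heat equation with bounded drift $\sigma'+(n-1)/y$, and $\ell\sigma'=-\hat v_y$ on the boundary. The boundary $L^p$ estimates make $\hat v_y$, and hence $\sigma'$, uniformly H\"older continuous. Repeated Schauder estimates then bound all derivatives of $\sigma$. They bound those of $\hat v$ for $y\geq1/4$ by $C\theta R^{2-n}$. For $r\le R/4$ we use the usual estimates in the interior and at the fixed boundary. This proves the first bound in \eqref{vbounds}.

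The caloric function $\bar v_t$ vanishes at $r=a$ and equals $\ell(R')^2\le CR^{2-2n}$ at $r=R$. Since $RR'\to0$, the function $R^{2-2n}(2-(r/R)^{1/4})$ is a supersolution for large $t$. So $|\bar v_t|\le CR^{2-2n}$, and local estimates give the second bound in \eqref{vbounds}.

Let $n\ge3$. From $\Delta(\bar v-\bar P)=\bar v_t$ we get $|\bar v-\bar P|\le CR^{4-2n}\le CR^{1-n}$, and \eqref{vbar} follows. Insert it in the second identity of \eqref{ode}, using $\kappa\bar H=1-\kappa\Phi$. For $n\ge4$ this gives $\kappa t=\ell|B_R|+O(R^2)$. For $n=3$ we have $\kappa\Phi=a/r$, and
\[
\kappa t=\ell|B_R|-2\pi a\ell R^2+\tfrac{2\pi}3aR^2+O(R).
\]
Solving for $R$ gives \eqref{radius}.
\end{proof}

\subsection{An approximate solution}
Apply Seeley's extension operator \cite{Se}, in the variable $r/R(t)$, to continue $\bar u$ smoothly from $\{r\le R\}$ to a function $u^e$ that vanishes for $r\ge2R$. Put $\tilde u=\vartheta u^e+(1-\vartheta)t$. By \eqref{ode} and Lemma~\ref{radial},
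\begin{equation}\label{ubounds}
|D^j\partial_t^k\tilde u|\le CR^{2-j-2k}\qquad(r\ge R/4).
\end{equation}
In the layer $R\le r\le R+2\sqrt R$, each further term of Taylor's formula at $r=R$ gains a factor $R^{-1/2}$. Hence $\tilde u_t-\Delta\tilde u+\ell$ and its time derivative are $O(R^{-\infty})$ in the layer, and the derivative bounds for $\bar v$ in Lemma~\ref{radial} hold there for $\tilde u_t$.

Let $m(t)=-|\partial B_a|\,\bar u_r(a,t)$. Then $0<m\le CR^n$, $|m'|\le C$ and $|m''|\le CR^{2-2n}$. Put $p=\tilde u-t+m\vartheta\bar H$, and define
\begin{equation}\label{defw}
w=t-mH+\cB p+\zeta=\cB\tilde u+\zeta-mY .
\end{equation}

\begin{lemma}\label{approx}
The following hold in $\{r\le R+\sqrt R\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Outside $K$, the error $\mathcal E=w_t-\cL w+L$ satisfies $|\mathcal E|\le C\ang x^{-2}$ and $|\mathcal E_t|\le CR^{2-2n}\ang x^{-2}$. On $K$, $w=t+O(1)$ and $w_t=1+O(R^{2-2n})$.
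\item We have $w\ge c(R-r)^2-C$. If $r\ge R/2$, then $w\le C(1+|R-r|)^2$.
\item We have $|w_t-\tilde u_t|\le C\ang x^{1-n}$. If $r\ge R/2$, then $|w_t-\tilde u_t|\le C\theta R^{1-n}$ and $|\tilde u_t|\le C\theta R^{1-n}|R-r|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r\ge R+2\sqrt R$, all the functions to which we apply \eqref{B} are bounded by a fixed power of $r$. That region is therefore negligible if $N$ is large enough.

(a) For $r\le R$,
\[
p=\vartheta\int_a^rs^{1-n}\int_a^s(\ell+\bar v(\tau,t))\,\tau^{n-1}\,d\tau\,ds .
\]
By \eqref{vbounds}, $|D^jp|\le C\ang x^{2-j}$ and $|D^jp_t|\le CR^{2-2n}\ang x^{2-j}$. These bounds extend to the layer by Taylor's formula. Since $H=0$ on $K$, they give the assertions on $K$.

Let $J=\tilde u_t+\ell-\Delta p$. For $r\le3a$ we have $J=O(1)$ and $J_t=O(R^{2-2n})$. For $3a\le r\le R$ we have $J=0$, and in the layer $J$ and $J_t$ are $O(R^{-\infty})$. Compute $w_t$ from the second formula in \eqref{defw} and $\cL w$ from the first. This gives
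\[
\mathcal E=\cB J-m'Y+(\cB\Delta-\cL\cB)p .
\]
Since $\cB$ commutes with $\partial_t$, both bounds follow from \eqref{B} and Lemma~\ref{far}.

(b) For $r\ge R/2$, $\tilde u$ is comparable to $(R-r)^2$, $[D\tilde u]\le C(1+|R-r|)$, and $mY=O(1)$. This gives both bounds there. By \eqref{ode}, $|D\tilde u|\le CR^n\ang x^{1-n}$ everywhere, and $\tilde u\ge cR^nr^{2-n}$ for $3a\le r\le R/2$. Hence, for a large constant $r_1$,
\[
w\ge cR^nr^{2-n}-CR^nr^{1-n}\ge cR^2\qquad(r_1\le r\le R/2).
\]
In $B_{r_1}$ we have $w=t-mH+O(1)$, and $t-mH$ satisfies the minimum principle. So $w\ge cR^2-C$ there too.

(c) Use $w_t=\cB\tilde u_t-m'Y$, \eqref{B} and Lemma~\ref{radial}, together with $\tilde u_t=0$ at $r=R$.
\end{proof}

\subsection{Comparison with the barriers}

\begin{prop}\label{global}
For every sufficiently large constant $C_0$ and all large $t$, we have $B_{R-C_0}\subset\Omega_t\subset B_{R+C_0}$. In $\{r\le R+C_0+1\}$,
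\[
|u-w|\le C+CR^{-3/4}|R-r|,\qquad|v-w_t|\le C\theta R^{1-n}.
\]
\end{prop}
\begin{proof}
\textbf{Step 1.} Let $w^\pm=w\pm M(R^{1/4}-\omega)$. The function $f+L$ is bounded and has compact support. By \eqref{omega} and Lemma~\ref{approx}, we can fix $M$ and $t_0$ so that the following hold for $t\ge t_0$ and $r\le R+\sqrt R$:
\begin{gather*}
w^-_t-\cL w^-\le f\le w_t^+-\cL w^+\ \text{ outside }K,\qquad w^--C\le t\le w^++C\ \text{ on }K,\\
|w^\pm-w|\le CR^{-3/4}(1+|R-r|),\qquad w^\pm\ge c(R-r)^2-C.
\end{gather*}
Also $|w^\pm|\le C$ at $r=R$. The function $u-w^-$ is a supersolution in $\{r<R,\ t>t_0\}$ outside $K$, and is bounded below on the parabolic boundary. Thus $u\ge w^--C$ for $r\le R$, and $B_{R-C}\subset\Omega_t$.

\textbf{Step 2.} For $t\ge t_1\ge t_0$ let $\hat u(x,t)=u(x,t-t_1)$. Let $t^*$ be the supremum of the times up to which $\{\hat u>0\}$ stays in $\{r\le R+\sqrt R\}$. The constants in this paragraph do not depend on $t_1$. Up to time $t^*$, the function $\hat u-w^+$ is a subsolution in $\{\hat u>0\}$ outside $K$. It is at most $C$ on $K$ and wherever $\hat u=0$. Hence $\hat u\le w^++C$. In particular $\hat u\le C$ at $r=R$, and so for $r\ge R$, where $\cL\hat u\ge0$. By (W1), also $\hat u(\cdot,t+1)\le C$ for $r\ge R(t)$. Lemma~\ref{nondeg} then gives $\hat u(\cdot,t+1)=0$ for $r\ge R(t)+C$.

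Fix $t_1$ so large that $\sqrt{R(t_1)}$ exceeds this last constant. Then $t^*=\infty$. Since $u_t$ and $R'$ are bounded, we conclude that $u\le w^++C$ and $\Omega_t\subset B_{R+C}$. This proves the estimate for $u-w$ when $r\le R$. For $R\le r\le R+C_0+1$ both functions are bounded.

\textbf{Step 3.} Let $\Theta=\theta R^{1-n}(2-R^{-1/4}\omega)$. In $\{r\le R+\sqrt R\}$ it is comparable to $\theta R^{1-n}$. By \eqref{omega} and $RR'\to0$,
\[
\Theta_t-\cL\Theta\ge c\,\theta R^{1-n-1/4}\ang x^{-7/4}\ge c|\mathcal E_t|
\]
for large $t$. Take $M$ large. Then $w_t+M\Theta$ is a supersolution and $w_t-M\Theta$ is a subsolution outside $K$, and they enclose $v$ on $K$ and at a fixed initial time. By Lemma~\ref{approx}(c), they also enclose $0$ where $|r-R|\le C_0+1$.

By (W2), $v$ is a subsolution in $\{r<R+C_0+1\}\setminus K$ that vanishes near the outer boundary. It is a nonnegative solution in $\{r<R-C_0\}\setminus K$. Comparison in these two regions gives $|v-w_t|\le M\Theta$.
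\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(ii)} and \textup{(iii)}]
For large $t$, part (ii) follows from Proposition~\ref{global} and Lemma~\ref{approx}(c). For bounded $t$ it is trivial, since $v$ and $\bar v$ are bounded and have bounded support. Let $n\ge3$. The value of $a$ and \eqref{radius} were found in Lemmas~\ref{far} and~\ref{radial}. Together with (ii) and \eqref{vbar}, they give $|v-V|\le C|x|^{1-n}$, whatever the position of the origin. Rescaling this inequality gives the bound for $v^\lambda-V$.
\end{proof}

For use in the next section, put $\bar w=\cB\tilde u+\zeta$. Where $R/2\le r\le R+C_0+1$, we have $\bar w=w+O(1)$, and $\cL\bar w=L+\cB\tilde u_t+O(R^{-2})$ by \eqref{B} and \eqref{ubounds}. In that region, Proposition~\ref{global} therefore gives
\begin{equation}\label{summary}
\begin{gathered}
|u-\bar w|\le C+CR^{-3/4}|R-r|,\qquad\cL\bar w=L+v+o(R^{-1}),\\
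v\le CR^{-1}(1+|R-r|).
\end{gathered}
\end{equation}

\section{Expansion of the melting time}\label{sec:exp}

\subsection{The limit problem near the free boundary}
For $\nu\in S^{n-1}$ and $s\in\mathbb R$, put
\[
z=s-\nu\cdot x,\qquad q=\tfrac\ell2z^2,\qquad\hat q=\cB q+\zeta .
\]
By \eqref{B} and the moments of $k$, we have $\cL\hat q=L$ and $\hat q=\frac\ell2(s-\nu\cdot X)^2+O(1)$. Here and below the constants do not depend on $\nu$ and $s$.

\begin{lemma}\label{plane}
There is a unique continuous $W=W_{\nu,s}\in H^1_{\rm loc}(\Rn)$ such that
\[
W\ge0,\quad\cL W\le L,\quad\cL W=L\text{ in }\{W>0\},\quad W-\tfrac\ell2(s-\nu\cdot X)_+^2\in L^\infty .
\]
The last function is bounded uniformly in $(\nu,s)$, and $W$ is continuous in $(x,\nu,s)$ and nondecreasing in $s$. If $C_0$ is large enough, then $W=0$ for $z\le-C_0$ and $W>0$ for $z\ge C_0$. For $0<\delta\le1$,
\begin{equation}\label{slide}
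W_{\nu,s+\delta}-W_{\nu,s}\ge\delta(\ell z_+-C).
\end{equation}
\end{lemma}
\begin{proof}
Let $W^j$ solve the obstacle problem in $B_j$ with boundary values $\frac\ell2(s-\nu\cdot X)_+^2$. Comparison in $\{W^j>0\}$ gives $W^j\le\hat q+C$. So $W^j\le C$ on $\{z=0\}$, and hence in $\{z\le0\}$, because $\cL W^j\ge0$. In $\{z>0\}$, the minimum principle gives $W^j\ge\hat q-C$. A subsequence therefore converges to a solution with a uniform bound. This bound and Lemma~\ref{nondeg} locate the positivity set.

Let $W$ and $W'$ be solutions for $s\le s'$. Then $(W-W')_+$ is a bounded subsolution which vanishes in a half-space, by Lemma~\ref{nondeg}. By \eqref{PL}, $W\le W'$. This proves uniqueness and monotonicity, and continuity follows by compactness.

Finally, $W_{\nu,s+\delta}-W_{\nu,s}-\ell\delta(s-\nu\cdot X)$ is bounded and $\cL$-harmonic in $\{z>C_0\}$. By monotonicity it is at least $-C\delta$ on the boundary. By \eqref{PL} it is at least $-C\delta$ in the whole half-space, and \eqref{slide} follows.
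\end{proof}

We define the corrector by
\begin{equation}\label{defpsi}
\psi(x,\nu)=\sup\{s:W_{\nu,s}(x)=0\}-\nu\cdot x .
\end{equation}
Thus $W_{\nu,s}(x)>0$ exactly when $s>\nu\cdot x+\psi(x,\nu)$. The definition does not depend on the choice of origin. By uniqueness, $W_{\nu,s+\nu\cdot j}(x+j)=W_{\nu,s}(x)$ for each lattice vector $j$, so $\psi$ is periodic in $x$.

\begin{lemma}
The function $\psi$ is continuous.
\end{lemma}
\begin{proof}
Upper semicontinuity follows from the continuity of $W$. For lower semicontinuity, let $(x_j,\nu_j)\to(x_0,\nu)$ and $W_{\nu_j,s}(x_j)>0$. Put $W=W_{\nu,s}$ and $W'=W_{\nu,s+\delta}$, where $0<\delta\le1$. We must show that $W'(x_0)>0$. By Lemma~\ref{nondeg} and a passage to the limit, $\sup_{B_d(x_0)}W\ge cd^2$ for all $d>0$.

Suppose that $W'(x_0)=0$. Then $W(x_0)=0$ and $|z(x_0)|\le C_0$. By Harnack's inequality, $W$ and $W'$ grow at most quadratically away from their zeros. By \eqref{slide} and Lemma~\ref{comp}, there are $d,\sigma>0$ such that
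\begin{equation}\label{ratio}
W'\ge(1+\sigma)W\quad\text{in }B_d(x_0).
\end{equation}
Let $x\in B_{d/2}(x_0)$ have distance $d'>0$ from $\{W=0\}$. In $B_{d'}(x)\subset B_d(x_0)$, the function $F=W'-(1+\sigma)W\ge0$ satisfies $-\cL F\ge\alpha\sigma$. So $F(x)\ge c\sigma(d')^2\ge c'\sigma W(x)$, with $c'$ independent of $d$ and $\sigma$. Thus \eqref{ratio} holds with $(d/2,(1+c')\sigma)$ in place of $(d,\sigma)$. Iterating, we find that $d^{-2}\sup_{B_d(x_0)}W'$ is unbounded as $d\to0$. This contradicts quadratic growth.
\end{proof}

\subsection{Convergence to the plane-like profile}
Fix $C_0$ so that Proposition~\ref{global} and Lemma~\ref{plane} both hold.

\begin{prop}\label{local}
There is $C$ such that, for all large $t$ and all $\nu\in S^{n-1}$,
\[
W_{\nu,R-\delta}\le u(\cdot,t)\le W_{\nu,R+\delta}\quad\text{in }B_{C_0+1}(R\nu),\qquad\text{where }\delta=CR^{-1/2}.
\]
\end{prop}
\begin{proof}
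Take $s=R$, $W=W_{\nu,R}$ and $x_0=R\nu$. Let $x'$ be the component of $x$ orthogonal to $\nu$, and introduce
\begin{equation}\label{coords}
y=(y_1,y')=R^{-1/2}(z+C_0,\,x'),\qquad\beta(y)=|y|^2+(n+1)y_1(1-y_1).
\end{equation}
Let $\mathcal D=\{x:|y|\le1,\ y_1\ge0\}$. In $\mathcal D$ we have $z-1\le R-r\le z$. So $u$ and $W$ vanish on the flat face of $\mathcal D$, and their zeros in $\mathcal D$ lie in the strip $|z|\le C_0+1$. Consider
\[
e=(u-\bar w)-(W-\hat q)=u-W-\cB\phi,\qquad\phi=\tilde u-q .
\]
By \eqref{summary}, (W3) and Lemma~\ref{plane}, in $\mathcal D$ we have
\[
|e|\le C,\qquad\cL e\ge-R^{-1}\ \text{ where }u>0,\qquad\cL e\le R^{-1}\ \text{ where }W>0 .
\]

Since $\bar u_{rr}(R,t)=\ell$, the polynomial $q$ is the second order Taylor polynomial of $\tilde u$ at $x_0$. By \eqref{ubounds},
\begin{equation}\label{taylor}
|\phi|\le C|x-x_0|^3/R,\qquad|D\phi|\le C|x-x_0|^2/R\qquad\text{in }B_{R/2}(x_0).
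\end{equation}
On $\mathcal D\cap\{z=0\}$ we have the better bound $|\phi|=|\tilde u|\le C(r-R)^2\le C|y'|^2$. With the gradient bound and \eqref{B}, this gives $|\cB\phi|\le C(|y|^2+R^{-1})$ in the strip. Hence $e\le C(|y|^2+R^{-1})$ at the zeros of $u$ in $\mathcal D$, and $-e$ obeys the same bound at the zeros of $W$.

As a function of $x$, $\beta$ is a quadratic polynomial with Laplacian $-2/R$. So $\cL\cB\beta=-2/R$, and $\cB\beta=\beta+O(R^{-1/2})$ in $\mathcal D$. Also $\beta\ge|y|^2$ in $\mathcal D$. Compare a large multiple of $\cB\beta+CR^{-1/2}$ with $e$ in $\mathcal D\cap\{u>0\}$, and with $-e$ in $\mathcal D\cap\{W>0\}$. We obtain $|e|\le C(\beta+R^{-1/2})$ in $\mathcal D$. By \eqref{taylor}, and since $u=W=0$ for $z\le-C_0$,
\begin{equation}\label{close}
|u-W|\le C_1R^{-1/2}(1+z_+)\quad\text{in }B_{R^{1/6}}(x_0).
\end{equation}

Put $\delta=(C_1+1)R^{-1/2}/\ell$. By \eqref{slide} and \eqref{close}, both $u-W_{\nu,R+\delta}$ and $W_{\nu,R-\delta}-u$ are at most $R^{-1/2}(C-z_+)$ in this ball, and $u$ and $W_{\nu,R-\delta}$ are at most $C(1+z_+)^2$. By \eqref{summary}, $\cL u\le L+O(R^{-1})$ in any ball of fixed radius about $x_0$. Lemma~\ref{comp}, with $\eps=R^{-1/2}$ and a large fixed $d$, gives both inequalities.
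\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(i)}]
Let $x=|x|\nu$ be large, $t=T(x)$ and $R=R(t)$. By Proposition~\ref{global}, $|R-|x||\le C_0$. Since $u(x,t)=0$, Proposition~\ref{local} gives $W_{\nu,R-\delta}(x)=0$, that is, $R-\delta\le|x|+\psi(x,\nu)$. At all later times $u(x,\cdot)>0$. Applying the upper bound of Proposition~\ref{local} at times decreasing to $t$, we get $R+\delta\ge|x|+\psi(x,\nu)$.
\end{proof}

\subsection{Optimality of the remainder}

\begin{proof}[Proof of Theorem~\ref{thm2}\textup{(iv)}]
\textbf{Step 1.} We compute the profile in the direction $\nu=e_1$. Here $\chi=0$, and $\zeta=\zeta(x_1)$ is nonconstant with $\zeta''=L-\ell$. The map $\tau\mapsto\tau+\zeta'(\tau)/\ell$ has derivative $L/\ell$; let $\tau(s)$ be its inverse. The function equal to $\int_{x_1}^{\tau(s)}(\sigma-x_1)L(\sigma)\,d\sigma$ for $x_1<\tau(s)$, and to zero elsewhere, differs from $q+\zeta$ by a constant where it is positive. By uniqueness it is $W_{e_1,s}$. Thus
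\begin{equation}\label{laminate}
\psi(x,e_1)=\zeta'(x_1)/\ell,\qquad\partial_sW_{e_1,s}=\ell(\tau(s)-x_1)_+ .
\end{equation}
Normalize $\min\zeta=\zeta(\tau_0)=0$, and consider the times at which $R-\tau_0$ is a multiple of the period of $L$. Then $\tau(R)=R$, and $W=W_{e_1,R}$ equals $q+\zeta$ for $z=R-x_1\ge0$. We keep the notation \eqref{coords} and $x_0=Re_1$.

\textbf{Step 2.} We estimate $h=u-\tilde u-\zeta$ from above. Since $\varphi\equiv1$, all moments of $k$ of positive order vanish. So $\cB\tilde u-\tilde u$ and its derivatives are $O(R^{-\infty})$ for $r\ge R/2$. Fix $\Lambda\geq1$, and let $\mathcal D_\Lambda=\{|y|<\Lambda\}\cap\Omega_t$. In this set $y_1>0$, and by \eqref{summary}, for large $R$,
\[
h\le C_2,\qquad\Delta h=o(R^{-1}),
\]
where $C_2$ does not depend on $\Lambda$.

On the free boundary within $\{|y|\le\Lambda\}$ we have $|z|\le C_\Lambda$ and $R-r=z-|y'|^2/2+o(1)$. Therefore
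\[
-h=\tilde u+\zeta\ge\max\{0,\,g(y')-o(1)\}
\]
there, where
\[
g(y')=\min_{z\in\mathbb R}\Big\{\tfrac\ell2\big(z-\tfrac12|y'|^2\big)^2+\zeta(\tau_0-z)\Big\}.
\]
The function $g$ is continuous, vanishes at $0$, and is positive wherever $\zeta(\tau_0-|y'|^2/2)>0$. Choose a nonzero $g_0\in C_c^\infty(\mathbb R^{n-1})$ with $0\le g_0<g$ on its support. Then $h\le-g_0(y')$ on this part of the free boundary for large $R$.

Let $\Pi$ be the Poisson extension of $g_0$ to $\{y_1>0\}$. It is bounded and Lipschitz, and $\Pi(y)=c_1y_1+O(|y|^2)$ near $0$, with $c_1>0$. Put $M=C_2+\sup\Pi$. The Laplacian of $\beta(y/\Lambda)$ in $x$ is $-2/(\Lambda^2R)$, so for large $R$ the maximum principle gives
\[
h\le-\Pi(y)+M\beta(y/\Lambda)+C_\Lambda R^{-1/2}\quad\text{in }\mathcal D_\Lambda .
\]
Now choose $\Lambda\geq2M(n+1)/c_1$. We obtain $h\le R^{-1/2}(C-c_1z/2)$ in $\Omega_t\cap B_{R^{1/6}}(x_0)$.

\textbf{Step 3.} We convert this into a delay of the front. For $z>C_0+1$ we have $u-W=h+\phi$, and \eqref{taylor} applies. For $z\le C_0+1$ we use \eqref{close}. Together these give
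\[
u-W\le R^{-1/2}(C-c_1z_+/2)\quad\text{in }B_{R^{1/6}}(x_0).
\]
Let $\delta=c_1R^{-1/2}/(4\ell)$. By \eqref{laminate}, $W-W_{e_1,R-\delta}\le\ell\delta z_+$, and so $u-W_{e_1,R-\delta}\le R^{-1/2}(C-c_1z_+/4)$. Lemma~\ref{comp} yields $u\le W_{e_1,R-\delta}$ in $B_1(x_0)$.

In particular $u(x,t)=0$ at $x=\tau(R-\delta)e_1$. At this point $|x|+\psi(x,e_1)=R-\delta$, and therefore
\[
R(T(x))-|x|-\psi(x,e_1)\ge\delta\ge c|x|^{-1/2}.\qedhere
\]
\end{proof}

In this example $\psi(\cdot,e_1)$ is not constant. Hence the constant $C$ in the inclusions of Theorem~\ref{thm2}(ii) cannot be replaced by $o(1)$ either.

\begin{thebibliography}{99}

\bibitem{AF} F. Abedin and W. M. Feldman, \emph{Quantitative convergence of the ``bulk'' free boundary in an oscillatory obstacle problem}, arXiv:2208.04923.

\bibitem{AK} G. Aleksanyan and T. Kuusi, \emph{Quantitative homogenization for the obstacle problem and its free boundary}, arXiv:2112.10879.

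\bibitem{AKS} S. Armstrong, T. Kuusi and C. Smart, \emph{Large-scale analyticity and unique continuation for periodic elliptic equations}, Comm. Pure Appl. Math. \textbf{76} (2023); arXiv:2005.01199.

\bibitem{Ar} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. \textbf{73} (1967), 890--896.

\bibitem{AL1} M. Avellaneda and F.-H. Lin, \emph{Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I \textbf{309} (1989), 245--250.

\bibitem{AL2} M. Avellaneda and F.-H. Lin, \emph{$L^p$ bounds on singular integrals in homogenization}, Comm. Pure Appl. Math. \textbf{44} (1991), 897--910.

\bibitem{BH} I. Blank and Z. Hao, \emph{The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators}, Comm. Anal. Geom. \textbf{23} (2015), 129--158.

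\bibitem{Ca} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{COV} C. Conca, R. Orive and M. Vanninathan, \emph{Bloch approximation in homogenization and applications}, SIAM J. Math. Anal. \textbf{33} (2002), 1166--1198.

\bibitem{CV} C. Conca and M. Vanninathan, \emph{Homogenization of periodic structures via Bloch decomposition}, SIAM J. Appl. Math. \textbf{57} (1997), 1639--1659.

\bibitem{Fe} W. M. Feldman, \emph{Limit shapes of local minimizers for the Alt--Caffarelli energy functional in inhomogeneous media}, arXiv:1810.05738.

\bibitem{FK} A. Friedman and D. Kinderlehrer, \emph{A one phase Stefan problem}, Indiana Univ. Math. J. \textbf{24} (1975), 1005--1035.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

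\bibitem{Ki} I. C. Kim, \emph{Error estimates on homogenization of free boundary velocities in periodic media}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 999--1019.

\bibitem{KM} I. C. Kim and A. Mellet, \emph{Homogenization of one-phase Stefan-type problems in periodic and random media}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4161--4190.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{The smoothness of the free boundary in the one phase Stefan problem}, Comm. Pure Appl. Math. \textbf{31} (1978), 257--282.

\bibitem{LP} L. Levine and Y. Peres, \emph{Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile}, Potential Anal. \textbf{30} (2009), 1--27.

\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 43--77.

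\bibitem{Ma} H. Matano, \emph{Asymptotic behavior of the free boundaries arising in one phase Stefan problems in multi-dimensional spaces}, North-Holland Math. Stud. \textbf{81} (1983), 133--151.

\bibitem{Me} A. M. Meirmanov, \emph{The Stefan problem}, de Gruyter, 1992.

\bibitem{Po} N. Po\v z\'ar, \emph{Long-time behavior of a Hele-Shaw type problem in random media}, Interfaces Free Bound. \textbf{13} (2011), 373--395.

\bibitem{PV1} N. Po\v z\'ar and G. T. T. Vu, \emph{Long-time behavior of the one-phase Stefan problem in periodic and random media}, arXiv:1702.07119.

\bibitem{PV2} N. Po\v z\'ar and G. T. T. Vu, \emph{Large-time behavior of one-phase Stefan-type problems with anisotropic diffusion in periodic media}, arXiv:1806.00832.

\bibitem{QV} F. Quir\'os and J. L. V\'azquez, \emph{Asymptotic convergence of the Stefan problem to Hele-Shaw}, Trans. Amer. Math. Soc. \textbf{353} (2001), 609--634.

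\bibitem{Ro} J.-F. Rodrigues, \emph{Free boundary convergence in the homogenization of the one-phase Stefan problem}, Trans. Amer. Math. Soc. \textbf{274} (1982), 297--305.

\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\end{thebibliography}

\end{document}
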